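\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\Gor}[1]{$(\mathrm{Gor}_{#1})$}
\newcommand{\Bd}[1]{$(\mathrm{Bd}_{#1})$}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\splf}{splf}
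\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Total acyclicity for diagrams of arbitrary shape]{Acyclicity and total acyclicity for diagrams of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holm and J{\o}rgensen proved that a commutative noetherian ring $A$ is Gorenstein precisely when acyclic $Q$-shaped diagrams of projective, injective, or flat $A$-modules are totally acyclic. Their shape $Q$ is subject to five axioms, and its Serre functor has to move an object.

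\medskip\noindent
Here $Q$ is any small linear category with projective Hom modules over a commutative noetherian ring of finite global dimension. We determine exactly when the injective and flat conditions hold: $A$ must be Gorenstein over a singular locus attached to $Q$, and a boundedness condition must be satisfied, which is automatic if $A$ has finite Krull dimension.

\medskip\noindent
The projective condition always implies the flat one. The converse holds for every $Q$ if and only if all flat $A$-modules have finite projective dimension.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

An acyclic complex of projective $A$-modules is totally acyclic if it stays acyclic under $\Hom_A(-,L)$ for each projective $L$, and there are similar notions for complexes of injective and flat modules. Over a commutative noetherian ring, the distinction disappears exactly when the ring is Gorenstein. Iyengar and Krause proved this in the presence of a dualizing complex \cite[cor.\ 5.5]{IK}; for the general case see \cite{MS}, \cite{CK}, and \cite[thm.\ 19.5.25]{CFH}.

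Holm and J{\o}rgensen extended the result from complexes to $Q$-shaped diagrams \cite[thm.\ B]{HJ}. Their category $Q$ is linear over a hereditary ring, is Hom-finite and locally bounded, and has a Serre functor $\mathbb S$, the strong retraction property, and a nilpotent pseudoradical. They also need an object $q$ with $\mathbb Sq\neq q$. Under the same assumptions on $Q$, Liang has extended the projective part to noncommutative $A$ \cite[thm.\ A]{Li}.

We keep $A$ commutative and noetherian, and remove these assumptions on $Q$.

Let $\kk$ be a commutative noetherian ring of finite global dimension, $A$ a commutative noetherian $\kk$-algebra, and $Q$ a small $\kk$-linear category whose Hom modules are projective over $\kk$. Over a field, $Q$ is thus completely arbitrary. A \emph{diagram} is a $\kk$-linear functor from $Q$ to $A$-modules. Forgetting the action of $A$, it has a projective, an injective, and a flat dimension over $Q$, denoted $\pd$, $\id$, and $\fd$.

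In \cite{HJ}, a diagram is acyclic if its projective dimension is finite. For the shapes considered there, the three dimensions are finite simultaneously. In general they are not, and $\Hom_A(-,L)$ turns flat dimension into injective dimension already when $A=\kk$ is a field and $L\neq0$. The conditions of \cite[thm.\ B]{HJ} therefore take the following form.
\begin{itemize}
\item[(P)] If $P$ is a diagram of projective $A$-modules with $\fd P<\infty$ and $L$ is a projective $A$-module, then $\id\Hom_A(P,L)<\infty$ over $Q^{\op}$.
\item[(I)] If $I$ is a diagram of injective $A$-modules with $\id I<\infty$ and $J$ is an injective $A$-module, then $\id\Hom_A(J,I)<\infty$.
\item[(F)] If $F$ is a diagram of flat $A$-modules with $\fd F<\infty$ and $J$ is an injective $A$-module, then $\fd(J\otimes_AF)<\infty$.
\end{itemize}

We begin with a special case in which $Q$ has one object, so is an algebra.

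\begin{ThmIntro}\label{thm:A}
Let $Q=\Lambda$ be a $\kk$-algebra which is finitely generated and projective over $\kk$, and assume $\dim A<\infty$. Each of {\rm(P)}, {\rm(I)}, and {\rm(F)} is equivalent to the following condition: If $\fp\in\Spec A$ lies over $\fs\in\Spec\kk$, then $A_\fp$ is Gorenstein or $\Lambda_\fs$ has finite global dimension.
\end{ThmIntro}

Over a field, every finite dimensional algebra of infinite global dimension therefore detects the Gorenstein property of such $A$. It need not be self-injective, or even Gorenstein.

The general result requires some invariants. Let $\fs\in\Spec\kk$ have residue field $\kappa(\fs)$, and set $A[\fs]=\kappa(\fs)\otimes_\kk A$. An \emph{$\fs$-module} is a left or right $Q$-module on which $\kk$ acts through $\kappa(\fs)$; its homological dimensions are still computed over $Q$.
\begin{itemize}
\item $\Sing_\fl Q$ is the set of $\fs$ such that $M\otimes_QT$ is non-acyclic for some right $\fs$-module $M$ and some acyclic complex $T$ of flat left $Q$-modules.
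\item $\Sing_\inj Q$ is the set of $\fs$ such that $\Hom_Q(M,T)$ is non-acyclic for some left $\fs$-module $M$ and some acyclic complex $T$ of injective left $Q$-modules.
\item $\fin_\fl(\fs)$ and $\fin_\inj(\fs)$ are the suprema of the finite flat dimensions, respectively the finite injective dimensions, of left $\fs$-modules.
\end{itemize}
Measuring regularity by acyclic complexes goes back to \cite{IK} and \cite{II}. For $*\in\{\fl,\inj\}$, consider two conditions:
\begin{align*}
(\mathrm{Gor}_*)&\qquad A_\fp\text{ is Gorenstein for each prime $\fp$ lying over a point of }\Sing_*Q,\\
(\mathrm{Bd}_*)&\qquad \sup_{\fs\in\Spec\kk}\ \min\{\dim A[\fs],\,\fin_*(\fs)\}<\infty.
\end{align*}
Let $\splf A$ be the supremum of the projective dimensions of flat $A$-modules. We call $Q$ \emph{Gorenstein} if there is an integer $c$ such that the $c$th syzygies of all left and right $Q$-modules are Gorenstein projective.

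\begin{ThmIntro}\label{thm:B}
For all $\kk$, $Q$, and $A$ as above, the following hold.
\begin{enumerate}
\item {\rm(F)} holds if and only if \Gor{\fl} and \Bd{\fl} hold.
\item {\rm(I)} holds if and only if \Gor{\inj} and \Bd{\inj} hold.
\item {\rm(P)} implies {\rm(F)}. The converse holds if $\splf A<\infty$ or $Q$ is Gorenstein.
\item If $\splf A=\infty$, then there is a shape $Q$ for which {\rm(F)} holds and {\rm(P)} fails.
\end{enumerate}
\end{ThmIntro}

If $\dim A<\infty$, then \Bd{*} is automatic and $\splf A<\infty$, so only the Gorenstein conditions remain. The one case which Theorem \ref{thm:B} does not decide is (P) when $Q$ is not Gorenstein and $\splf A=\infty$; there we only have a necessary condition. Such a ring $A$ has infinite Krull dimension and cardinality at least $\aleph_\omega$, see Remark \ref{rmk:splf}.

For Gorenstein shapes, no restriction on $A$ is needed, and the conditions have exactly the wording of \cite{HJ}.

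\begin{ThmIntro}\label{thm:C}
Let $Q$ be Gorenstein, and call a left or right $Q$-module acyclic if it has finite projective dimension. Each dimension inequality in {\rm(P)}, {\rm(I)}, and {\rm(F)} then means acyclicity, and each of the three conditions is equivalent to the following: $A_\fp$ is Gorenstein whenever $\fp$ lies over a prime $\fs$ for which some $\fs$-module is not acyclic.
\end{ThmIntro}

Here are some instances of Theorem \ref{thm:C}.
\begin{itemize}
\item The shapes of \cite{HJ} are Gorenstein, and the relevant primes are those where the pseudoradical satisfies $\kappa(\fs)\otimes_\kk\fr\neq0$; see Proposition \ref{pro:HJ}. If $\mathbb Sq\neq q$ for some $q$, then all primes are relevant and we recover \cite[thm.\ B]{HJ}. The same is true for differential modules, although $\mathbb S$ then fixes the only object.
\item Let $\kk=\mathbb Z$ and $Q=\mathbb ZG$ for a finite group $G$. Acyclic means cohomologically trivial by \cite{Ri}, and the conditions hold if and only if $A_\fp$ is Gorenstein for each $\fp$ containing $|G|$.
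\end{itemize}

The proof in \cite{HJ} reduces to the theorem for complexes by means of complete projective resolutions over $Q$. For a general shape these may all be contractible, and we proceed differently. Each prime $\fp$ of $A$ has an acyclic test complex which bounds flat and injective dimensions at $\fp$ by $\depth A_\fp$. If $Q$ is non-singular below $\fp$, it yields upper bounds for diagrams. If $Q$ is singular there, we combine it with an acyclic complex over $Q$ to produce counterexamples. The second step generalises the left adjoint functor ${}_q\Delta$ of \cite{HJ}.

Section \ref{sec:prelim} collects lemmas, and Section \ref{sec:test} introduces the test complexes. Section \ref{sec:functors} constructs the counterexamples. Section \ref{sec:loci} computes singular loci, and Section \ref{sec:proofs} proves Theorems \ref{thm:A}, \ref{thm:B}, and \ref{thm:C}.

\subsection{Example: Infinitely many variables}
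Let $\kk$ be a field and $Q=\kk[x_1,x_2,\ldots]$. Every module is a direct limit of finitely presented modules, and these have finite flat dimension, so $\Sing_\fl Q=\emptyset$. Since $Q/(x_1,\ldots,x_n)$ has flat dimension $n$, we have $\fin_\fl(0)=\infty$. Hence (F) holds if and only if $\dim A<\infty$, whether or not $A$ is Gorenstein.

\subsection{Example: The two standing hypotheses}
Let $Q=\mathbb Z/4$ and $A=(\mathbb Z/4)[x,y]/(x,y)^2$. As $A$ is free over $Q$, each injective $A$-module $J$ is injective, hence flat, over $Q$. Then $J\otimes_AF$ is flat over $Q$ for each flat $A$-module $F$, so (F) holds. But the complex $\cdots\xrightarrow{2}Q\xrightarrow{2}Q\xrightarrow{2}\cdots$ shows $(2)\in\Sing_\fl Q$, so \Gor{\fl} fails. Taking $\kk=\mathbb Z$ shows that the hypothesis on the Hom modules cannot be omitted. Taking $\kk=\mathbb Z/4$ shows the same for the hypothesis on the global dimension.

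\subsection{Notation}\label{subsec:notation}
We fix $\kk$, $Q$, and $A$ as above, and let $g$ be the global dimension of $\kk$. The following conventions and standard facts are used freely.
\begin{itemize}
\item Undecorated $\Tor$, $\Ext$, $\pd$, $\fd$, and $\id$ are taken over $Q$ or $Q^{\op}$. Dimensions and suprema lie in $\{0,1,\ldots,\infty\}$. We write $\bp M$ for a projective resolution of $M$, and $(-)^+=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. A property holds \emph{pointwise} if it holds at each object of $Q$.

\item Each complex of projective, flat, or injective $\kk$-modules is semiprojective, semiflat, or semiinjective, respectively \cite[prop.\ 3.4]{AF}. In particular, acyclic complexes of projective or injective $\kk$-modules are contractible.

\item Projective, flat, and injective $Q$-modules have the same property pointwise over $\kk$. So $g$th syzygies are pointwise projective, and $g$th cosyzygies are pointwise injective. In particular, $\fd X\leqslant g$ if $\Tor_{>0}(M,X)=0$ for all pointwise projective $M$, and similarly for $\id$ and $\Ext$.

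\item $K(\fs)$ is the Koszul complex over $\kk_\fs$ on a regular system of parameters. It is a flat resolution of $\kappa(\fs)$ of length $\hgt\fs\leqslant g$. If $\fs\neq\fs'$, then all $\Tor$ and $\Ext$ groups between an $\fs$-module and an $\fs'$-module vanish, since some scalar is zero on one module and invertible on the other.

\item $E(\fp)$ is the injective hull of $A/\fp$. It is a transfinite extension of copies of $\kappa(\fp)$, and each injective $A$-module is a direct sum of such hulls. If $A_\fp$ is Gorenstein, then $E(\fp)$ has flat dimension $\depth A_\fp$ over $A$.

\item If $\fp$ lies over $\fs$, then $\depth A_\fp\leqslant\dim A_\fp\leqslant g+\dim A[\fs]$ by \cite[thm.\ 15.1]{Ma}. Each commutative noetherian ring $B$ has $\splf B\leqslant\dim B$ by \cite[prop.\ 6]{Je} and \cite[thm.\ II.3.2.6]{RG}.

\item Let $F$, $I$, and $P$ be diagrams of flat, injective, and projective $A$-modules. For an $A$-module $N$ and a $Q$-module $M$ on the appropriate side,
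\begin{align}
\Tor_i(M,N\otimes_AF)&\cong\HH_i\big(N\otimes_A(\bp M\otimes_QF)\big),\label{eq:F}\\
\Ext^i(M,\Hom_A(N,I))&\cong\HH^i\Hom_A\big(N,\Hom_Q(\bp M,I)\big),\label{eq:I}\\
\Ext^i(M,\Hom_A(P,N))&\cong\HH^i\Hom_A(\bp M\otimes_QP,N).\label{eq:P}
\end{align}
The complexes $\bp M\otimes_QF$, $\Hom_Q(\bp M,I)$, and $\bp M\otimes_QP$ consist of flat, injective, and projective $A$-modules, respectively.
\end{itemize}

\section{Preliminary results}\label{sec:prelim}

The lemmas of this section concern filtrations and the reduction of homological dimensions to one prime of $\kk$ at a time. The first two apply to modules over $A$ as well as over $Q$.

\begin{Lemma}\label{lem:eklof}
Fix an integer $i$ and a complex $Y$.
\begin{enumerate}
\item If $Y$ consists of flat modules, then $\{N\mid\HH_i(N\otimes Y)=0\}$ is closed under transfinite extensions.
\item If $Y$ consists of injective modules, then $\{N\mid\HH^i\Hom(N,Y)=0\}$ is closed under transfinite extensions.
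\end{enumerate}
\end{Lemma}

\begin{proof}
(i): The class is closed under extensions and direct limits.

(ii): This is the argument of Eklof's Lemma. Let $N$ have a continuous filtration $(N_\alpha)$ with quotients in the class, and let $f\colon N\to Y^i$ be a cycle. Suppose that $h_\alpha\colon N_\alpha\to Y^{i-1}$ satisfies $\partial h_\alpha=f|_{N_\alpha}$. Extend it to a map $h$ on $N_{\alpha+1}$. Then $f-\partial h$ induces a cycle on $N_{\alpha+1}/N_\alpha$. This is a boundary, so $h$ can be corrected to an extension $h_{\alpha+1}$ with $\partial h_{\alpha+1}=f|_{N_{\alpha+1}}$. At limit ordinals, take unions.
\end{proof}

The next lemma is a variant of \cite[prop.\ 3.1]{Gi}, where the argument is attributed to \v S\v tov\'\i\v cek.

\begin{Lemma}\label{lem:limits}
A class $\mathcal W$ of modules which is closed under transfinite extensions and cokernels of pure monomorphisms is closed under direct limits.
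\end{Lemma}

\begin{proof}
By \cite[cor.\ 1.7]{AR}, it suffices to treat systems $(N_\alpha)_{\alpha<\lambda}$ indexed by an ordinal. We use induction on $\lambda$, and may assume that $\lambda$ is a limit ordinal. The kernels $Z_\beta$ of the maps $\bigoplus_{\alpha<\beta}N_\alpha\to\varinjlim_{\alpha<\beta}N_\alpha$ form a continuous chain. Projection identifies $Z_{\beta+1}$ with $\bigoplus_{\alpha<\beta}N_\alpha$, whence $Z_{\beta+1}/Z_\beta\cong\varinjlim_{\alpha<\beta}N_\alpha\in\mathcal W$ for $\beta<\lambda$. So $Z_\lambda\in\mathcal W$. It is a pure submodule of $\bigoplus_{\alpha<\lambda}N_\alpha\in\mathcal W$, and the quotient is the direct limit.
\end{proof}

\begin{Lemma}\label{lem:koszul}
Let $Y$ be a complex over a commutative ring, and let $x_1,\ldots,x_n$ act locally nilpotently on $\HH(Y)$. If $\HH_i(Y)\neq0$, then $\HH_{i+n}(\Kos(x_1,\ldots,x_n)\otimes Y)\neq0$.
\end{Lemma}

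\begin{proof}
The module $\HH_{i+1}(\Kos(x_1)\otimes Y)$ surjects onto the kernel of $x_1$ on $\HH_i(Y)$, which is non-zero. The other $x_j$ act locally nilpotently on $\HH(\Kos(x_1)\otimes Y)$, so we can iterate.
\end{proof}

\begin{Definition}
For a left $Q$-module $X$, set
\begin{align*}
\fd_\fs X&=\sup\{\,i\mid\Tor_i(M,X)\neq0\text{ for some right $\fs$-module }M\,\},\\
\id_\fs X&=\sup\{\,i\mid\Ext^i(M,X)\neq0\text{ for some left $\fs$-module }M\,\}.
\end{align*}
\end{Definition}

\begin{Lemma}\label{lem:fibres}
Let $X$ be a left $Q$-module.
\begin{enumerate}
\item $\fd X=\sup_\fs\fd_\fs X$ and $\id X=\sup_\fs\id_\fs X$.
\item If $\fd_\fs X<\infty$, then $\fd_\fs X\leqslant\fin_\fl(\fs)+g$. If $\id_\fs X<\infty$, then $\id_\fs X\leqslant\fin_\inj(\fs)+g$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): Let $e$ be the supremum, which we may assume finite. Let $\mathcal C$ be the class of $M$ with $\Tor_{>e}(M,X)=0$, respectively $\Ext^{>e}(M,X)=0$. It contains all $\fs$-modules, and is closed under transfinite extensions and kernels of epimorphisms.

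Suppose that some module is not in $\mathcal C$, and choose an ideal $\fs\subsetneq\kk$ maximal among those which annihilate a module $M\notin\mathcal C$. If $ab\in\fs$ with $a,b\notin\fs$, then $aM$ and $M/aM$ have larger annihilators, forcing $M\in\mathcal C$. So $\fs$ is prime. The kernel and cokernel of $M\to M_\fs$ are transfinite extensions of cyclic modules with annihilators strictly containing $\fs$, so they lie in $\mathcal C$. So does the $\fs$-module $M_\fs$. Hence the image, and then $M$, lies in $\mathcal C$, a contradiction.

(ii): In the flat case, let $X'$ be a $g$th syzygy of $X$ and set $X''=\kappa(\fs)\otimes_\kk X'$. In the injective case, let $X'$ be a $g$th cosyzygy and set $X''=\Hom_\kk(\kappa(\fs),X')$. Since $X'$ is pointwise projective, respectively injective, for each $M$ we have
\[
M\Lt_QX''\simeq(K(\fs)\otimes_\kk M)\Lt_QX',\quad\text{resp.}\quad
\RHom_Q(M,X'')\simeq\RHom_Q(K(\fs)\otimes_\kk M,X').
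\]
The homology of $K(\fs)\otimes_\kk M$ consists of $\fs$-modules in degrees $0,\ldots,g$. So the $\fs$-module $X''$ has finite flat, respectively injective, dimension, and this dimension is at most $\fin_*(\fs)$. If $M$ is an $\fs$-module, then $K(\fs)\otimes_\kk M$ has zero differential and has $M$ as a direct summand. Hence $\fd_\fs X'\leqslant\fin_\fl(\fs)$, respectively $\id_\fs X'\leqslant\fin_\inj(\fs)$, and dimension shifting finishes the proof.
\end{proof}

The last lemma follows an argument of Bass \cite[sec.\ 5]{Ba1}.

\begin{Lemma}\label{lem:bass}
Let $\fp_0\subsetneq\cdots\subsetneq\fp_{d+1}$ be primes of $A$, and let $f_0\notin\fp_0$. There exist a prime $\fp$ with $\fp_0\subseteq\fp\subseteq\fp_{d+1}$, a multiple $f\notin\fp$ of $f_0$, and elements $x_1,\ldots,x_d\in\fp$ which form a regular sequence on $A_f$.
\end{Lemma}

\begin{proof}
For $d=0$, take $\fp=\fp_0$ and $f=f_0$. Let $d\geqslant1$. After multiplying $f_0$ by an element outside $\fp_0$, we may assume that it lies in each associated prime of $A$ which is not contained in $\fp_0$. The noetherian local domain $(A/\fp_0)_{\fp_2}$ has dimension at least two. So it has infinitely many primes of height one, and only finitely many of them contain $f_0$. Changing $\fp_1$, we may thus assume $f_0\notin\fp_1$. Any $x_1\in\fp_1\setminus\fp_0$ is regular on $A_{f_0}$. Now apply induction to $A/(x_1)$, the chain $\fp_1\subsetneq\cdots\subsetneq\fp_{d+1}$, and $f_0$.
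\end{proof}

\section{Test complexes}\label{sec:test}

We attach an acyclic complex to each prime of $A$, and show how the singular loci of $Q$ can be brought to bear on it. The construction is familiar from \cite{Jo} and \cite{IK}. A related test complex for Gorensteinness appears in \cite{CV}, and the comparison map behind Lemma \ref{lem:test} is studied in stable cohomology, see \cite{AV}.

\begin{Definition}
Let $\fp\in\Spec A$. Choose a resolution $R$ of $A/\fp$ by finitely generated free $A$-modules, set $R^*=\Hom_A(R,A)$, and choose a semiprojective resolution $G\to R^*$. Its mapping cone $C(\fp)$ is an acyclic complex of projective $A$-modules.
\end{Definition}

\begin{Lemma}\label{lem:test}
Let $N$ be an $A_\fp$-module and set $t=\depth A_\fp$.
\begin{enumerate}
\item If $C(\fp)\otimes_AN$ is acyclic, then $\Tor^{A_\fp}_i(\kappa(\fp),N)=0$ for $i>t$.
\item If $\Hom_A(C(\fp),N)$ is acyclic, then $\Ext_{A_\fp}^i(\kappa(\fp),N)=0$ for $i>t$.
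\item If $A_\fp$ is not Gorenstein, then $C(\fp)\otimes_AE(\fp)$ is not acyclic.
\end{enumerate}
\end{Lemma}

\begin{proof}
In the derived category of $A_\fp$, the semiprojective complex $G_\fp$ is isomorphic to $\RHom_{A_\fp}(\kappa(\fp),A_\fp)$. This is represented by a complex of $\kappa(\fp)$-vector spaces, so has $\Sigma^{-t}\kappa(\fp)$ as a direct summand.

(i): By assumption $G\otimes_AN\simeq R^*\otimes_AN$, which is concentrated in homological degrees $\leqslant0$. But $\Tor_i^{A_\fp}(\kappa(\fp),N)$ is a summand of the homology in degree $i-t$.

(ii): By assumption $\Hom_A(G,N)\simeq\Hom_A(R^*,N)$, which is concentrated in homological degrees $\geqslant0$. But $\Ext^i_{A_\fp}(\kappa(\fp),N)$ is a summand of the homology in degree $t-i$.

(iii): The module $\Tor_i^{A_\fp}(\kappa(\fp),E(\fp))$ is the Matlis dual of $\Ext^i_{A_\fp}(\kappa(\fp),A_\fp)$, which is non-zero for arbitrarily large $i$. Apply (i).
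\end{proof}

\begin{Lemma}\label{lem:nonsingular}
Let $U$ be an acyclic complex of left $Q$-modules, and let $M'$ be an $n$th syzygy of an $\fs$-module $M$ on the appropriate side.
\begin{enumerate}
\item If $\fs\notin\Sing_\fl Q$ and $\fd U_i\leqslant n$ for all $i$, then $M'\otimes_QU$ is acyclic.
\item If $\fs\notin\Sing_\inj Q$ and $\id U_i\leqslant n$ for all $i$, then $\Hom_Q(M',U)$ is acyclic.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): Choose an exact sequence
\[
0\to T\to W_{n-1}\to\cdots\to W_0\to U\to0
\]
where the $W_j$ are contractible complexes of projective $Q$-modules. Then $T$ is an acyclic complex of flat modules, so $M\otimes_QT$ is acyclic. The functor $-\otimes_QT$ is exact and sends projective modules to acyclic complexes, so $M'\otimes_QT$ is acyclic too. Since $\Tor_{>0}(M',U_i)=0$ for all $i$, the displayed sequence stays exact under $M'\otimes_Q-$. Hence $M'\otimes_QU$ is acyclic.

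(ii): Use an exact sequence $0\to U\to W^0\to\cdots\to W^{n-1}\to T\to0$ where the $W^j$ are contractible complexes of injective modules. Then $T$ is an acyclic complex of injective modules, so $\Hom_Q(M,T)$ and hence $\Hom_Q(M',T)$ are acyclic. The sequence stays exact under $\Hom_Q(M',-)$ because $\Ext^{>0}(M',U_i)=0$.
\end{proof}

\section{The functors ${}_T\Delta$ and ${}_T\Theta$}\label{sec:functors}

Two functors turn complexes over $A$ into diagrams. We compute the homological invariants of their values, and deduce that \Gor{*} and \Bd{*} are necessary.

\begin{Definition}
For a complex $T$ of left $Q$-modules and a complex $C$ of $A$-modules, define the diagrams
\begin{align*}
{}_T\Delta C&=\Coker\big((T\otimes_\kk C)_1\to(T\otimes_\kk C)_0\big),\\
{}_T\Theta C&=\Ker\big(\Hom_\kk(C,T)^0\to\Hom_\kk(C,T)^1\big).
\end{align*}
\end{Definition}

The functor ${}_T\Delta$ is left adjoint to $\Hom_Q(T,-)$. So it is the functor ${}_q\Delta$ of \cite{HJ} when $T$ is the complete resolution used there.

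\begin{Lemma}\label{lem:delta}
Let $T$ be a complex of flat, pointwise projective $Q$-modules, and $C$ a complex of projective $A$-modules. Assume that each $T(q)\otimes_\kk C$ is homotopy equivalent over $A$ to a complex concentrated in homological degrees $\leqslant0$. Then $F={}_T\Delta C$ is a diagram of projective $A$-modules, and
\[
\Tor_i(M,N\otimes_AF)\cong\HH_i\big((M\otimes_QT)\Lt_\kk(C\otimes_AN)\big)
\]
for $i>0$, each $A$-module $N$, and each pointwise projective right $Q$-module $M$.
\end{Lemma}

\begin{proof}
The complex $(T(q)\otimes_\kk C)_{\geqslant0}$ is a projective resolution of $F(q)$. The assumption gives $\Ext^1_A(F(q),-)=0$, so $F(q)$ is projective and the resolution splits. Hence $(T\otimes_\kk(C\otimes_AN))_{\geqslant0}$ resolves $N\otimes_AF$.

Its terms are direct sums of modules $T_j\otimes_\kk B$ for $\kk$-modules $B$. The resolution $\bp M\to M$ is pointwise split and $T_j$ is flat, so
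\[
\Tor_i(M,T_j\otimes_\kk B)\cong\HH_i\big((\bp M\otimes_\kk B)\otimes_QT_j\big)=0\quad\text{for }i>0.
\]
Thus our resolution computes $\Tor(M,N\otimes_AF)$. Finally, $M\otimes_QT$ consists of flat $\kk$-modules, so it is semiflat.
\end{proof}

\begin{Lemma}\label{lem:theta}
Let $T$ be a complex of injective $Q$-modules, and $C$ a complex of projective $A$-modules. Assume that each $\Hom_\kk(C,T(q))$ is homotopy equivalent over $A$ to a complex concentrated in cohomological degrees $\leqslant0$. Then $I={}_T\Theta C$ is a diagram of injective $A$-modules, and
\[
\Ext^i(M,\Hom_A(N,I))\cong\HH^i\RHom_\kk\big(C\otimes_AN,\Hom_Q(M,T)\big)
\]
for $i>0$, each $A$-module $N$, and each pointwise projective left $Q$-module $M$.
\end{Lemma}

\begin{proof}
The complex $\Hom_\kk(C,T(q))^{\geqslant0}$ is an injective resolution of $I(q)$ over $A$. As above, $I(q)$ is injective and the resolution splits. So $\Hom_\kk(C\otimes_AN,T)^{\geqslant0}$ is a right resolution of $\Hom_A(N,I)$. Its terms are products of modules $\Hom_\kk(B,T^j)$, and
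\[
\Ext^i(M,\Hom_\kk(B,T^j))\cong\HH^i\Hom_Q(\bp M\otimes_\kk B,T^j)=0\quad\text{for }i>0.
\]
Finally, $\Hom_Q(M,T)$ consists of injective $\kk$-modules, so it is semiinjective.
\end{proof}

The following notion is only needed for condition (P).

\begin{Definition}
A prime of $A$ is \emph{accessible} if it corresponds to a maximal ideal of $A_f\otimes_\kk\kk_\fs$ for some $f\in A$ and $\fs\in\Spec\kk$.
\end{Definition}

If $\fp$ lies over $\fs$ and $f\notin\fp$, then $\fp$ is contained in an accessible prime which lies over $\fs$ and does not contain $f$: take any maximal ideal of $A_f\otimes_\kk\kk_\fs$ containing $\fp$.

\begin{Proposition}\label{pro:necessity}
\begin{enumerate}
\item If \Gor{\fl} or \Bd{\fl} fails, then there is a diagram $F$ of projective $A$-modules with $\fd F\leqslant g$ such that the supremum of $\fd(E(\fp)\otimes_AF)$ over all accessible primes $\fp$ is infinite.
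\item If \Gor{\inj} or \Bd{\inj} fails, then there is a diagram $I$ of injective $A$-modules with $\id I\leqslant g$ such that the supremum of $\id\Hom_A(E(\fp),I)$ over all primes $\fp$ is infinite.
\end{enumerate}
\end{Proposition}

\begin{proof}
We treat both parts together. Given $T$, $C$, and $M$ as in Lemma \ref{lem:delta}, respectively Lemma \ref{lem:theta}, set
\[
F={}_T\Delta C,\ \ V=M\otimes_QT,\qquad\text{respectively}\qquad I={}_T\Theta C,\ \ V=\Hom_Q(M,T).
\]
Let $\fp$ lie over $\fs$. Suppose that $\Sigma^j\kappa(\fs)$, respectively $\Sigma^{-j}\kappa(\fs)$, is a summand of $V$ in the derived category of $\kk$, and that $\HH_\ell(C\otimes_AE(\fp))\neq0$. Lemma \ref{lem:koszul} shows that $\kappa(\fs)\Lt_\kk(C\otimes_AE(\fp))$ has non-zero homology in degree $\ell+\hgt\fs$. So if $i=j+\ell+\hgt\fs$ is positive, then the two lemmas give
\begin{equation}\label{eq:nonzero}
\Tor_i(M,E(\fp)\otimes_AF)\neq0,\qquad\text{respectively}\qquad\Ext^i(M,\Hom_A(E(\fp),I))\neq0.
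\end{equation}

\emph{Suppose that \Gor{*} fails.} Choose $\fp$ over $\fs\in\Sing_*Q$ such that $A_\fp$ is not Gorenstein. Enlarging $\fp$ preserves the latter property, so we may assume that $\fp$ is accessible. Choose an acyclic complex $T$ and an $\fs$-module $M_0$ which witness $\fs\in\Sing_*Q$.

In the flat case, replace $T$ by its $g$th syzygy in a resolution by contractible complexes of projective modules. This only shifts the homology of $M_0\otimes_QT$, and it makes the flat terms of $T$ pointwise projective. In both cases each $T(q)$ is now contractible.

Set $C=\bigoplus_{n\in\mathbb Z}\Sigma^nC(\fp)$. Lemma \ref{lem:delta}, respectively \ref{lem:theta}, applies. Since $C$ is acyclic, taking $N=A$ gives $\fd F\leqslant g$, respectively $\id I\leqslant g$.

Let $M$ be a $g$th syzygy of $M_0$. In the derived category, $V$ is a shift of $M_0\otimes_QT$, respectively $\Hom_Q(M_0,T)$, which is a non-acyclic complex of $\kappa(\fs)$-vector spaces. So some shift of $\kappa(\fs)$ is a summand of $V$. By Lemma \ref{lem:test}(iii), $\HH_\ell(C\otimes_AE(\fp))\neq0$ for every $\ell$. Thus \eqref{eq:nonzero} holds for every $i>0$.

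\emph{Suppose that \Bd{*} fails.} Let $d>2g$. There are a prime $\fs$ with $\dim A[\fs]>d$ and a left $\fs$-module $X$ whose flat, respectively injective, dimension is a finite number $m>d$. Lemma \ref{lem:bass} gives a prime $\fp$ over $\fs$, an element $f\notin\fp$, and a sequence $\mathbf x=x_1,\ldots,x_d$ in $\fp$ which is regular on $A_f$. Again we may enlarge $\fp$ to make it accessible.

Let $C'$ be a projective resolution of $A_f/(\mathbf x)$ over $A$ concentrated in degrees $0,\ldots,d+1$, and set $C=\Sigma^{-m-g}C'$. Let $T$ be a projective, respectively injective, resolution of $X$. Each $T(q)$ is homotopy equivalent to a resolution of $X(q)$ of length at most $g$, and $d+1\leqslant m$. So Lemma \ref{lem:delta}, respectively \ref{lem:theta}, applies.

For each pointwise projective $M$, the complex $V$ computes $\Tor(M,X)$, respectively $\Ext(M,X)$, which vanishes above degree $m$. Since $\kk$ has global dimension $g$, taking $N=A$ gives $\fd F\leqslant g$, respectively $\id I\leqslant g$.

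By passing to a $g$th syzygy, we can choose a pointwise projective $M$ with $\Tor_{m-g}(M,X)\neq0$, respectively $\Ext^{m-g}(M,X)\neq0$. Then $V$ is isomorphic in the derived category to $\bp M\otimes_QX$, respectively $\Hom_Q(\bp M,X)$. This is a complex of $\kappa(\fs)$-vector spaces, so we can take $j=m-g$. Moreover, $C'\otimes_AE(\fp)\simeq\Kos(\mathbf x)\otimes_AE(\fp)$ has non-zero homology in degree $d$ by Lemma \ref{lem:koszul}, so we can take $\ell=d-m-g$. Hence \eqref{eq:nonzero} holds for $i=d-2g+\hgt\fs$.

It remains to take the direct sum of the diagrams $F$, respectively the product of the diagrams $I$, over all $d>2g$.
\end{proof}

\section{The singular loci}\label{sec:loci}

We now compute the two loci for module-finite algebras, for Gorenstein shapes, and for the shapes of \cite{HJ}. The isomorphism $\Hom_{Q^{\op}}(M,T^+)\cong(M\otimes_QT)^+$ shows that every $Q$ satisfies
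\begin{equation}\label{eq:plus}
\Sing_\fl Q\subseteq\Sing_\inj Q^{\op}.
\end{equation}
The first result is a local form of the characterisation of regularity in \cite{II}.

\begin{Proposition}\label{pro:finite}
If $\Lambda$ is a $\kk$-algebra which is finitely generated and projective over $\kk$, then
\[
\Sing_\fl\Lambda=\Sing_\inj\Lambda=\{\,\fs\mid\Lambda_\fs\text{ has infinite global dimension}\,\}.
\]
\end{Proposition}

\begin{proof}
Suppose that $\Lambda_\fs$ has finite global dimension. Since $\pd_\kk\kk_\fs\leqslant g$, each $\fs$-module has finite projective dimension over $\Lambda$. So $\fs$ lies in neither locus.

Otherwise, some simple right $\Lambda_\fs$-module $M$ has infinite projective dimension over $\Lambda_\fs$, see \cite[ch.\ III, \S6]{Ba2}. It is an $\fs$-module. Working over $\Lambda_\fs$, let $\varepsilon\colon R\to M$ be a resolution by finitely generated free modules, let $(-)^*=\Hom(-,\Lambda_\fs)$, and let $T$ be the cone of a semifree resolution $G\to R^*$. Then $T$ is an acyclic complex of flat left $\Lambda$-modules.

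If $M\otimes_\Lambda T$ were acyclic, then the class of $\varepsilon$ in $\HH_0\Hom(R,M)\cong\HH_0(M\otimes_\Lambda R^*)$ would come from $\HH_0(M\otimes_\Lambda G)$. It would then come from $\HH_0(M\otimes_\Lambda G')\cong\HH_0\Hom(G'^*,M)$ for a bounded subcomplex $G'\subseteq G$ of finitely generated free modules. So $\varepsilon$ would factor through $G'^*$ up to homotopy, making $M$ a retract of a perfect complex. This is impossible, so $\fs\in\Sing_\fl\Lambda$. The same applies to $\Lambda^{\op}$, and \eqref{eq:plus} gives $\fs\in\Sing_\inj\Lambda$.
\end{proof}

Part (i) of the next proposition is well known for rings.

\begin{Proposition}\label{pro:gorenstein}
Let $Q$ be Gorenstein, with constant $c$.
\begin{enumerate}
\item If one of $\pd X$, $\id X$, $\fd X$ is finite for a left or right $Q$-module $X$, then all three are at most $c$.
\item $\Sing_\fl Q$ and $\Sing_\inj Q$ both equal the set $S(Q)$ of primes $\fs$ for which some left $\fs$-module has infinite projective dimension. Moreover, $S(Q)=S(Q^{\op})$.
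\end{enumerate}
\end{Proposition}

\begin{proof}
(i): If $\pd X$ or $\id X$ is finite, then $\Hom(T,X)$ is acyclic for each totally acyclic complex $T$ of projective modules. Hence $\id X\leqslant c$. A $c$th syzygy $Z$ of $X$ then has finite injective dimension. It also fits into an exact sequence $0\to Z\to W\to Z'\to0$ with $W$ projective and $Z'$ Gorenstein projective. The sequence splits, so $\pd X\leqslant c$.

Consequently, the modules of finite projective dimension are closed under transfinite extensions and cokernels of monomorphisms. By Lemma \ref{lem:limits} they include the flat modules, and hence all modules of finite flat dimension.

(ii): Clearly $\Sing_\inj Q\subseteq S(Q)$. Let $X$ be a left $\fs$-module of infinite projective dimension. Then $\fd_\fs X=\infty$ by (i) and Lemma \ref{lem:fibres}(i), so $\Tor_i(M,X)\neq0$ for some right $\fs$-module $M$ and some $i>c$. If $T$ is a complete projective resolution of a $c$th syzygy of $X$, then $M\otimes_QT$ is not acyclic. With \eqref{eq:plus}, this shows
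\[
\Sing_\inj Q\subseteq S(Q)\subseteq\Sing_\fl Q\subseteq\Sing_\inj Q^{\op}.
\]
The same inclusions for $Q^{\op}$ close the circle.
\end{proof}

\begin{Proposition}\label{pro:HJ}
Let $\kk$ and $Q$ satisfy the standing assumptions of \cite{HJ}, and let $\fr$ be the pseudoradical. Then $Q$ is Gorenstein and $S(Q)=\{\,\fs\mid\kappa(\fs)\otimes_\kk\fr\neq0\,\}$. If $\mathbb Sq\neq q$ for some object $q$, then $S(Q)=\Spec\kk$.
\end{Proposition}

\begin{proof}
Pointwise projective left and right $Q$-modules are Gorenstein projective by \cite[cor.\ 4.8]{DSS}, so $Q$ is Gorenstein with $c=1$.

If $\kappa(\fs)\otimes_\kk\fr=0$, then each left $\fs$-module is a direct sum of modules $\kappa(\fs)\otimes_\kk Q(q,-)$, so has finite projective dimension. Otherwise, nilpotence gives objects $p,q$ with $\kappa(\fs)\otimes_\kk(\fr/\fr^2)(q,p)\neq0$. For $M=Q(-,p)/\fr(-,p)$ and $X=\kappa(\fs)\otimes_\kk Q(q,-)/\fr(q,-)$, we have
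\[
\Tor_1(M,X)\cong\fr(-,p)\otimes_QX\cong\kappa(\fs)\otimes_\kk(\fr/\fr^2)(q,p)\neq0.
\]
As $M$ is pointwise projective, it is a cokernel in an acyclic complex of projective modules. Hence $\fd X=\infty$.

Finally, if $\mathbb Sq\neq q$, then $\fr(q,\mathbb Sq)=Q(q,\mathbb Sq)\cong\Hom_\kk(Q(q,q),\kk)$ has $\kk$ as a direct summand.
\end{proof}

\section{Proof of Theorems \ref{thm:A}, \ref{thm:B}, and \ref{thm:C}}\label{sec:proofs}

The four parts of Theorem \ref{thm:B} are Theorems \ref{thm:flat}, \ref{thm:inj}, \ref{thm:prj}, and \ref{thm:sharp} below. The first two come with explicit bounds.

\begin{Theorem}\label{thm:flat}
Condition {\rm(F)} holds if and only if \Gor{\fl} and \Bd{\fl} hold. In that case, if $d$ is the supremum in \Bd{\fl}, then
\[
\fd(J\otimes_AF)\leqslant\fd F+d+g
\]
for each diagram $F$ of flat $A$-modules and each injective $A$-module $J$.
\end{Theorem}

\begin{proof}
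Necessity follows from Proposition \ref{pro:necessity}(i), with $J$ the direct sum of all $E(\fp)$.

Conversely, assume the two conditions and let $n=\fd F<\infty$. It suffices to treat $J=E(\fp)$. Let $\fp$ lie over $\fs$ and set $t=\depth A_\fp$. By Lazard's Theorem, $\fd(N\otimes_AF)\leqslant n$ for each flat $A$-module $N$.

Since $J$ is a transfinite extension of copies of $\kappa(\fp)$, Equation \eqref{eq:F} and Lemma \ref{lem:eklof} give $\fd_{\fs'}(J\otimes_AF)\leqslant\fd_{\fs'}(\kappa(\fp)\otimes_AF)$ for every $\fs'$. The right hand side is zero for $\fs'\neq\fs$, so $\fd(J\otimes_AF)=\fd_\fs(J\otimes_AF)$ by Lemma \ref{lem:fibres}(i). We claim that
\begin{equation}\label{eq:claim}
\fd_\fs(J\otimes_AF)\leqslant n+t.
\end{equation}
If $A_\fp$ is Gorenstein, then this follows from a flat resolution of $J$ of length $t$.

If not, then $\fs\notin\Sing_\fl Q$. Let $M'$ be an $n$th syzygy of a right $\fs$-module $M$, and set $N=M'\otimes_QF_\fp$. The complex $U=C(\fp)\otimes_AF_\fp$ is acyclic, and its terms have flat dimension at most $n$. So $C(\fp)\otimes_AN\cong M'\otimes_QU$ is acyclic by Lemma \ref{lem:nonsingular}(i). As $\bp M'\otimes_QF_\fp$ is a flat resolution of $N$ over $A_\fp$, Lemma \ref{lem:test}(i) gives
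\[
\Tor_{n+i}(M,\kappa(\fp)\otimes_AF)\cong\Tor_i(M',\kappa(\fp)\otimes_AF)\cong\Tor_i^{A_\fp}(\kappa(\fp),N)=0\quad\text{for }i>t.
\]
Thus $\fd_\fs(\kappa(\fp)\otimes_AF)\leqslant n+t$, which proves \eqref{eq:claim}.

If $\dim A[\fs]\leqslant d$, then $t\leqslant d+g$ and we are done. Otherwise $\fin_\fl(\fs)\leqslant d$. Then \eqref{eq:claim} and Lemma \ref{lem:fibres}(ii) give $\fd_\fs(J\otimes_AF)\leqslant d+g$.
\end{proof}

The injective case needs an extra step, because flat $A$-modules may have infinite projective dimension.

\begin{Theorem}\label{thm:inj}
Condition {\rm(I)} holds if and only if \Gor{\inj} and \Bd{\inj} hold. In that case, if $d$ is the supremum in \Bd{\inj}, then
\[
\id\Hom_A(J,I)\leqslant\id I+2d+2g
\]
for each diagram $I$ of injective $A$-modules and each injective $A$-module $J$.
\end{Theorem}

\begin{proof}
Necessity follows from Proposition \ref{pro:necessity}(ii).

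Conversely, assume the two conditions and $\id I<\infty$. Set $n=\id I+d+g$, and abbreviate $\Hom_A(N,I)$ to $I^N$. By Equation \eqref{eq:I} and Lemma \ref{lem:eklof}, each class $\{N\mid\id_\fs I^N\leqslant e\}$ is closed under transfinite extensions.

We first show $\id I^N\leqslant n$ for each flat $A$-module $N$. By Lemma \ref{lem:fibres}(i), it is enough to bound $\id_\fs I^N$ for a given $\fs$.

Suppose $\dim A[\fs]\leqslant d$, and let $M$ be a left $\fs$-module. The cohomology of $\Hom_Q(\bp M,I)$ consists of $A[\fs]$-modules in degrees $0,\ldots,\id I$. For each $A[\fs]$-module $B$, we have
\[
\Ext^i_A(N,B)\cong\Ext^i_{A[\fs]}(A[\fs]\otimes_AN,B)=0\quad\text{for }i>d,
\]
since $\splf A[\fs]\leqslant d$. Hence $\id_\fs I^N\leqslant\id I+d$ by Equation \eqref{eq:I}.

Suppose instead that $\fin_\inj(\fs)\leqslant d$. By Lemma \ref{lem:fibres}(ii),
\[
\{N\mid\id_\fs I^N<\infty\}=\{N\mid\id_\fs I^N\leqslant d+g\}.
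\]
This class contains the free modules. It is closed under cokernels of monomorphisms by the first description, and under transfinite extensions by the second. So it contains all flat modules by Lemma \ref{lem:limits}.

Now let $J=E(\fp)$ with $\fp$ over $\fs$, and set $t=\depth A_\fp$. As in the flat case, $\id I^J=\id_\fs I^J\leqslant\id_\fs I^{\kappa(\fp)}$. We claim that $\id_\fs I^J\leqslant n+t$. If $A_\fp$ is Gorenstein, then this follows from the first step and a flat resolution of $J$ of length $t$.

If not, then $\fs\notin\Sing_\inj Q$. The diagram $I'=\Hom_A(A_\fp,I)$ consists of injective $A_\fp$-modules, and $\id I'\leqslant n$ by the first step. So $U=\Hom_A(C(\fp),I')$ is acyclic, with terms of injective dimension at most $n$. Let $M'$ be an $n$th syzygy of a left $\fs$-module $M$, and set $N=\Hom_Q(M',I')$. Then $\Hom_A(C(\fp),N)\cong\Hom_Q(M',U)$ is acyclic by Lemma \ref{lem:nonsingular}(ii). As $\Hom_Q(\bp M',I')$ is an injective resolution of $N$ over $A_\fp$, Lemma \ref{lem:test}(ii) gives
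\[
\Ext^{n+i}(M,I^{\kappa(\fp)})\cong\Ext^i(M',I^{\kappa(\fp)})\cong\Ext^i_{A_\fp}(\kappa(\fp),N)=0\quad\text{for }i>t.
\]
This proves the claim.

If $\dim A[\fs]\leqslant d$, then $t\leqslant d+g$. Otherwise Lemma \ref{lem:fibres}(ii) gives $\id_\fs I^J\leqslant d+g$. Either way $\id I^J\leqslant n+d+g$. For a general injective module $J$, the diagram $I^J$ is a product of diagrams of the kind just treated.
\end{proof}

\begin{Lemma}\label{lem:accessible}
Let $P$ be a diagram of projective $A$-modules with $\id\Hom_A(P,L)\leqslant e$ for all projective $L$. Then $\fd(E(\fp)\otimes_AP)\leqslant e$ for each accessible prime $\fp$.
\end{Lemma}

\begin{proof}
Let $\fp$ correspond to a maximal ideal of $A'=A_f\otimes_\kk\kk_\fs$, and note that $\pd_AA'\leqslant g+1$. Set $E=E(\fp)$, and let $K$ be the Koszul complex on generators $x_1,\ldots,x_r$ of $\fp$.

Given a right $Q$-module $M$, set $Y=\bp M\otimes_QP$. This is a semiprojective complex over $A$, and $\HH^{>e}\Hom_A(Y,L)=0$ for projective $L$ by Equation \eqref{eq:P}. The complex $K\otimes_AA'$ has a bounded projective resolution in homological degrees $\geqslant0$, so $\HH^{>e}\Hom_A(Y,K\otimes_AA')=0$. Its homology is annihilated by the maximal ideal $\fp A'$, whence
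\[
K\otimes_AA'\simeq K\otimes_A\widehat{A_\fp}\cong K\otimes_A\Hom_A(E,E)\cong\Hom_A(\Sigma^{-r}K\otimes_AE,E).
\]
By adjunction, and because $E$ is an injective cogenerator over $A_\fp$, we get $\HH_{i+r}(K\otimes_AE\otimes_AY)=0$ for $i>e$. Lemma \ref{lem:koszul} and Equation \eqref{eq:F} now give
\[
\Tor_i(M,E\otimes_AP)\cong\HH_i(E\otimes_AY)=0\quad\text{for }i>e.\qedhere
\]
\end{proof}

\begin{Theorem}\label{thm:prj}
Condition {\rm(P)} implies {\rm(F)}. The converse holds if $\splf A<\infty$ or $Q$ is Gorenstein.
\end{Theorem}

\begin{proof}
Suppose that (P) holds and (F) fails. By Theorem \ref{thm:flat}, Proposition \ref{pro:necessity}(i) applies; let $F$ be the diagram it provides. The numbers $\id\Hom_A(F,L)$ are finite for projective $L$. They have a common bound, since otherwise a direct sum of modules $L$ would violate (P). This contradicts Lemma \ref{lem:accessible}.

Now assume (F). Let $P$ be a diagram of projective $A$-modules with $\fd P<\infty$, and let $L$ be projective.

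Suppose $s=\splf A<\infty$. Set $L_0=L$ and $L_{j+1}=L_j^{++}/L_j$. As $A$ is noetherian, all $L_j$ are flat and all $L_j^+$ are injective. So
\[
\Hom_A(P,L_j^{++})\cong(L_j^+\otimes_AP)^+
\]
has finite injective dimension by (F). Since $\Ext^{>0}_A(-,L_j^{++})$ vanishes on flat modules, we have $\Ext^1_A(L_{s+1},L_s)\cong\Ext_A^{s+1}(L_{s+1},L_0)=0$. So $L_s$ is a summand of $L_s^{++}$, and descending induction gives $\id\Hom_A(P,L_j)<\infty$ for $j=s,\ldots,0$.

Suppose that $Q$ is Gorenstein with constant $c$. Let $T$ be a complete projective resolution of a $c$th syzygy of a right $Q$-module $M$. Then $Y=T\otimes_QP$ is a complex of projective $A$-modules, and it is acyclic because $\fd P<\infty$. For injective $J$, the complex $J\otimes_AY\cong T\otimes_Q(J\otimes_AP)$ is acyclic by (F). An acyclic complex of projective modules which stays acyclic after tensoring with each injective module is totally acyclic, see \cite[claim 2.4]{CK} or \cite[thm.\ 4.4]{SS}. So
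\[
\Hom_{Q^{\op}}(T,\Hom_A(P,L))\cong\Hom_A(Y,L)
\]
is acyclic. Hence $\Ext^{>c}(M,\Hom_A(P,L))=0$ for all $M$.
\end{proof}

\begin{Theorem}\label{thm:sharp}
If $\splf A=\infty$, then there is a commutative $\kk$-algebra $Q$, free over $\kk$, for which {\rm(F)} holds and {\rm(P)} fails.
\end{Theorem}

\begin{proof}
The finite projective dimensions of flat $A$-modules are unbounded. Otherwise Lemma \ref{lem:limits} would apply to the class of flat modules of finite projective dimension, and give $\splf A<\infty$. If $\pd_AN=i<\infty$ and $N\neq0$, then $\Ext^i_A(N,-)$ is non-zero on some free module. Taking direct sums, we obtain a flat module $N$ and a free module $L$ with $\Ext^i_A(N,L)\neq0$ for infinitely many $i$.

Write $N$ as a direct limit of free modules, indexed by a directed set $D$. Let $\Omega$ be the set of finite subsets of $D$. Choosing upper bounds by induction on cardinality gives an order preserving cofinal map $\Omega\to D$. So $N=\varinjlim_{\sigma\in\Omega}N_\sigma$ with each $N_\sigma$ free.

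View $\Omega$ as a monoid under union, and let $Q=\kk[\Omega]$. This is a directed union of subalgebras which are finite products of copies of $\kk$. So every $Q$-module has flat dimension at most $g$, and (F) holds trivially.

Let $\tau\in\Omega$ act on the free $A$-module $P=\bigoplus_\sigma N_\sigma$ through the transition maps $N_\sigma\to N_{\sigma\cup\tau}$. This makes $P$ a diagram with $\fd P\leqslant g$. Let $M$ be the quotient of $Q$ by the ideal generated by the idempotents $1-\tau$. Then $M$ is flat over $Q$, and $M\otimes_QP\cong\varinjlim N_\sigma=N$. Hence $\bp M\otimes_QP$ is a projective resolution of $N$, and Equation \eqref{eq:P} gives
\[
\Ext^i(M,\Hom_A(P,L))\cong\Ext^i_A(N,L).
\]
This is non-zero for infinitely many $i$, so (P) fails.
\end{proof}

\begin{Remark}\label{rmk:splf}
We have $\splf A<\infty$ if $\dim A<\infty$, and also if $|A|<\aleph_\omega$ by \cite[thm.\ 7.10]{GJ}. On the other hand, Osofsky's computation of the projective dimensions of quotient fields \cite{Os} shows that $\splf A=\infty$ for Nagata's regular domain of infinite Krull dimension, when it is constructed over a field of cardinality at least $\aleph_\omega$.
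\end{Remark}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Parts (i) to (iv) are Theorems \ref{thm:flat}, \ref{thm:inj}, \ref{thm:prj}, and \ref{thm:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Since $\dim A<\infty$, both conditions \Bd{*} hold and $\splf A<\infty$. By Theorem \ref{thm:B}, conditions (P) and (F) are equivalent to \Gor{\fl}, and (I) is equivalent to \Gor{\inj}. Proposition \ref{pro:finite} identifies both with the stated condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Proposition \ref{pro:gorenstein}(i) shows that finiteness of any of the three dimensions means acyclicity, and that both conditions \Bd{*} hold. Proposition \ref{pro:gorenstein}(ii) identifies \Gor{\fl} and \Gor{\inj} with the stated condition. Now apply Theorem \ref{thm:B}(i)--(iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, Cambridge University Press, 1994.

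\bibitem{AF} L.~L.~Avramov and H.-B.~Foxby, \emph{Homological dimensions of unbounded complexes}, J. Pure Appl. Algebra \textbf{71} (1991), 129--155.

\bibitem{AV} L.~L.~Avramov and O.~Veliche, \emph{Stable cohomology over local rings}, Adv. Math. \textbf{213} (2007), 93--139.

\bibitem{Ba1} H.~Bass, \emph{Injective dimension in Noetherian rings}, Trans. Amer. Math. Soc. \textbf{102} (1962), 18--29.

\bibitem{Ba2} H.~Bass, \emph{Algebraic $K$-theory}, Benjamin, 1968.

\bibitem{CFH} L.~W.~Christensen, H.-B.~Foxby, and H.~Holm, \emph{Derived category methods in commutative algebra}, Springer, 2024.

\bibitem{CK} L.~W.~Christensen and K.~Kato, \emph{Totally acyclic complexes and locally Gorenstein rings}, J. Algebra Appl. \textbf{17} (2018); numbering as in arXiv:1702.02986.

\bibitem{CV} L.~W.~Christensen and O.~Veliche, \emph{A test complex for Gorensteinness}, Proc. Amer. Math. Soc. \textbf{136} (2008), 479--487.

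\bibitem{DSS} I.~Dell'Ambrogio, G.~Stevenson, and J.~\v S\v tov\'\i\v cek, \emph{Gorenstein homological algebra and universal coefficient theorems}, Math. Z. \textbf{287} (2017), 1109--1155.

\bibitem{Gi} J.~Gillespie, \emph{On Ding injective, Ding projective and Ding flat modules and complexes}, Rocky Mountain J. Math. \textbf{47} (2017), 2641--2673.

\bibitem{GJ} L.~Gruson and C.~U.~Jensen, \emph{Dimensions cohomologiques reli\'ees aux foncteurs $\varprojlim^{(i)}$}, Lecture Notes in Math. \textbf{867}, Springer, 1981, 234--294.

\bibitem{HJ} H.~Holm and P.~J{\o}rgensen, \emph{Acyclic and totally acyclic objects in the $Q$-shaped derived category}, arXiv:2608.27660.

\bibitem{II} A.~Iacob and S.~B.~Iyengar, \emph{Homological dimensions and regular rings}, J. Algebra \textbf{322} (2009), 3451--3458.

\bibitem{IK} S.~Iyengar and H.~Krause, \emph{Acyclicity versus total acyclicity for complexes over Noetherian rings}, Doc. Math. \textbf{11} (2006), 207--240.

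\bibitem{Je} C.~U.~Jensen, \emph{On the vanishing of $\varprojlim^{(i)}$}, J. Algebra \textbf{15} (1970), 151--166.

\bibitem{Jo} P.~J{\o}rgensen, \emph{The homotopy category of complexes of projective modules}, Adv. Math. \textbf{193} (2005), 223--232.

\bibitem{Li} L.~Liang, \emph{Total acyclicity of $Q$-shaped diagrams and $N$-stable categories}, arXiv:2611.25451.

\bibitem{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{MS} D.~Murfet and S.~Salarian, \emph{Totally acyclic complexes over noetherian schemes}, Adv. Math. \textbf{226} (2011), 1096--1133.

\bibitem{Os} B.~L.~Osofsky, \emph{Homological dimension and the continuum hypothesis}, Trans. Amer. Math. Soc. \textbf{132} (1968), 217--230.

\bibitem{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{Ri} D.~S.~Rim, \emph{Modules over finite groups}, Ann. of Math. (2) \textbf{69} (1959), 700--712.

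\bibitem{SS} J.~\v Saroch and J.~\v S\v tov\'\i\v cek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. (N.S.) \textbf{26} (2020), paper no.~23.

\end{thebibliography}

\end{document}
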